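\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Idl}{Idl}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\colim}{colim}

\newcounter{blk}[section]
\renewcommand{\theblk}{\thesection.\arabic{blk}}
\newcommand{\block}{\par\bigskip\noindent\refstepcounter{blk}\theblk. }
\newenvironment{stmt}[1]{\textbf{#1 : }\itshape}{\par\medskip}
\newenvironment{dem}{\par\noindent\textbf{Proof : }\par}{\hfill$\square$\par}
\begin{document}

\title{Convolution algebras of locally separated toposes}
\author{Claude}
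\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Henry proved that sheaves of modules over an admissible sheaf of rings on an absolutely locally compact topos are the non-degenerate modules over a convolution algebra. We replace admissibility by a weaker condition, called tameness, which is necessary and sufficient. We also remove all decidability assumptions on the topos. For a nowhere zero sheaf of rings on any topos with locally compact diagonal, tameness holds exactly when the modules on every slice form a module category. The geometric input is a van Dantzig theorem for toposes. It yields constructive proofs of Henry's two conjectures: strongly separated morphisms are quasi-decidable, and a topos is absolutely locally compact if and only if it and its first two diagonals are exponentiable. The condition on the second diagonal turns out to be redundant.
\end{abstract}

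\tableofcontents

\section{Introduction}

An orbit space or a leaf space can often be described both by a topos and by a non-commutative algebra. One then expects sheaves of modules on the topos to be the same as modules over the algebra. For ample groupoids this was proved by Steinberg \cite{St} with constant coefficients, and by Gon\c{c}alves and Steinberg \cite{GS} with coefficients in a sheaf of rings. The most general theorem of this kind known to us is due to Henry \cite[4.14]{H}. If $\T$ is an absolutely locally compact topos and $A$ is an admissible sheaf of rings, then taking compactly supported sections identifies $A$-modules with non-degenerate modules over an involutive convolution algebra $\Cc_c(\T,A)$. The purpose of this paper is to find the exact range of validity of that theorem.

We call an object $X$ ``$A$-tame'' if every covering of $X$ has cut-off functions with coefficients in $A$ (definition \ref{tame}). This is strictly weaker than Henry's condition. It implies the equivalence of categories in an arbitrary topos (theorem \ref{suff}), and the involution survives when $\T$ is absolutely locally compact (\ref{transpose}). Our main result, theorem \ref{main}, is that in Henry's setting the equivalence holds \emph{if and only if} the chosen generators are $A$-tame. Concretely, this means that $A$ is c-soft and that the trace maps of the isotropy groups are surjective.

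One may also ask whether some other algebra could do better. Let $\T$ be any topos whose diagonal is locally compact, and let $A$ be nowhere zero. Theorem \ref{modcat} shows that if the $A$-modules on each slice of $\T$ are the non-degenerate modules over some ring with local units, then $\T$ is locally compact and $A$ is tame, so the convolution algebra already does the job. If $\T$ is quasi-decidable, the slices can be left out of this statement. In general they cannot, as two groupoids on the real line show (\ref{line}).

On the geometric side, we prove that the diagonal of $\T$ is locally compact exactly when $\T$ is generated by objects with separated slices (theorem \ref{vD}). This settles the two conjectures of \cite[3.12 and 3.17]{H}. A morphism is absolutely separated if and only if its diagonal is tidy (theorem \ref{conj1}). A topos is absolutely locally compact if and only if it and its diagonal are exponentiable, and the second diagonal is then exponentiable as well (theorem \ref{conj2}).

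Theorem \ref{vD} is modelled on van Dantzig's theorem on compact open subgroups. A version of that theorem for locally profinite groupoids appears in \cite{Kam}, and for spaces the link between local Hausdorffness and exponentiability goes back to Niefield \cite{Ni}. The finiteness theorem of \cite{Hf} takes quasi-decidability as a hypothesis, whereas here it is a conclusion. Cut-off functions are borrowed from the theory of proper groupoids \cite{Tu}. The role of exact products is suggested by Roos' theorem \cite{R65}, for which see also \cite{Kan}.

Our results have two limits. The necessity statements use the axiom of choice. Also, we construct an involution only on absolutely locally compact toposes, since beyond them the usual formula breaks down (\ref{nonabs}).

Section \ref{S2} collects preliminaries on proper maps and locales. Section \ref{S3} proves the results on toposes, including the two conjectures. Section \ref{S4} contains the main theorems, and section \ref{S5} gives examples.

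We work constructively, as in \cite{H}, over a base topos with a natural number object. All toposes are bounded over the base. Statements marked (AC) are the exception, and are proved in classical mathematics with choice. We write $\Loc(X)$ for the locale of subobjects of an object $X$, $\ll$ for the way-below relation, and $f^\sharp$ for the pullback of locales along $f$. The category of sheaves of left $A$-modules is $\Mod(\T,A)$.

\section{Proper maps and compact open subspaces}\label{S2}

\block\label{facts} We use the terminology of \cite{MV} and \cite{H}. A geometric morphism is \emph{proper} if, internally in its target, its localic reflection is compact. It is \emph{tidy} if, internally, global sections commute with filtered colimits. It is \emph{separated} if its diagonal is proper, and \emph{$\Delta$-separated} if its diagonal is separated. It is \emph{quasi-decidable} if, internally, decidable objects generate, and \emph{absolutely separated} if it is separated and quasi-decidable.

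An object $X$ of $\T$ is \emph{separating} if $\T_{/X}$ is absolutely separated and $\Loc(X)$ is locally compact. The topos $\T$ is \emph{absolutely locally compact} if the separating objects generate. The following facts are constructively valid.

\begin{itemize}
\item[(P1)] Proper morphisms and separated morphisms are stable under composition and pullback. Properness can be tested after pullback along an \'etale surjection. Closed inclusions and hyperconnected morphisms are proper, and inclusions are separated. If $gf$ is proper and $f$ is a surjection, then $g$ is proper \cite[I, II]{MV}. It follows that a hyperconnected quotient of a separated topos is separated.
\item[(P2)] If $W$ is open in a compact locale $Z$, the truth value of ``$W=Z$'' is preserved by inverse image functors \cite[C3.2.6]{El}.
\item[(P3)] Regular locales are separated. A separated locale which is compact or locally compact is regular and locally compact (\cite{V}, \cite[II.4.8]{MV}).
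\item[(P4)] Proper separated morphisms are tidy \cite[III.2.8]{MV}.
\item[(P5)] The $\Delta$-separated morphisms are stable under composition, and include the localic and the quasi-decidable morphisms. If $\T$ is $\Delta$-separated and $\T_{/X}$ is separated, then $X$ is decidable \cite[3.10, 3.11, proof of 3.19]{H}.
\item[(P6)] If $\T$ is separated, $\Loc(Y)$ is locally compact and regular, and $V\ll Y$, then internally $V$ is contained in a Kuratowski finite subset of $Y$ \cite[3.18]{H}.
\end{itemize}

\block\label{spread} Let $Z$ be a locale in $\E$ and let $f:\B\to\E$ be a geometric morphism. Each $U\in f^*\Oo(Z)$ determines an open subspace $|U|$ of $f^\sharp Z$, and these form a basis.

\medskip
\begin{stmt}{Lemma}
Suppose that $Z$ is locally compact, and let $\K\subset\Oo(Z)$ be the object of compact open subspaces. Then $f^\sharp Z$ is locally compact. Internally in $\B$, its compact open subspaces are exactly the $|N|$ with $N\in f^*\K$.
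\end{stmt}

\begin{dem}
Put $D=\Oo(Z)$ and let $\Idl(D)$ be its frame of ideals. The join map $\sigma:\Idl(D)\to D$ has a left adjoint $\lambda(U)=\{U'\mid U'\ll U\}$. Both maps preserve joins, and $\sigma\lambda$ is the identity.

Pullback of frames extends to a functor on sup-lattices \cite[VI.1]{JT}. This functor sends $\Idl(D)$ to $\Idl(f^*D)$, because the corresponding locale classifies prime filters. We therefore obtain join-preserving maps
\[\Oo(f^\sharp Z)\xrightarrow{\ \lambda'\ }\Idl(f^*D)\xrightarrow{\ \sigma'\ }\Oo(f^\sharp Z)\]
whose composite is the identity. They satisfy $\sigma'(J)=\bigvee_{U\in J}|U|$ and $\lambda'|U|=\{U'\mid U'\prec U\}$, where $\prec$ is $f^*(\ll)$. A retract of a continuous lattice is continuous, so $f^\sharp Z$ is locally compact.

A compact open subspace $K$ is the directed join of the $|N|$ for $N\in\lambda'K$, so it equals one of them. Then $N\in\lambda'|N|$, that is $N\prec N$, which says that $N\in f^*\K$. The converse follows from (P1).
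\end{dem}

\section{Locally separated and absolutely locally compact toposes}\label{S3}

\block
\begin{stmt}{Definition}
A topos $\T$ is \emph{locally separated} if the objects $X$ with $\T_{/X}$ separated form a generating family. It is \emph{locally compact} if every $\Loc(X)$ is locally compact. An object $X$ is \emph{weakly separating} if $\T_{/X}$ is separated and $\Loc(X)$ is locally compact.
\end{stmt}

Taking images preserves $\ll$, so local compactness can be checked on a generating family. Hence $\T$ is locally separated and locally compact exactly when the weakly separating objects generate. For such an object, $\Loc(X)$ is regular by (P1) and (P3).

\block\label{iso} The diagonal $\Delta:\T\to\T\times\T$ is localic \cite[B3.3.8]{El}, so it corresponds to a locale $I$ in $\T\times\T$. We call the diagonal \emph{locally compact} if $I$ is locally compact. For $p,q:\E\to\T$, the pullback $I(p,q)$ of $I$ classifies the isomorphisms $g:p^*\to q^*$. Given a relation $R\subset X\times X$ and elements $x\in p^*X$, $y\in q^*X$, put
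\[I_R(x,y)=\{g\mid (gx,y)\in q^*R\},\qquad [x\mapsto y]=\{g\mid gx=y\}.\]
These are open subspaces of $I(p,q)$.

Let $\boxtimes$ denote the external product of objects. The sections of $\Oo(I)$ over $X_1\boxtimes X_2$ are the subobjects of $X_1\times X_2$. In particular, over $X\boxtimes X$ and for the generic $x,y$, the locale $I_R(x,y)$ is the morphism $\T_{/R}\to\T_{/X}\times\T_{/X}$. Likewise $[x\mapsto y]$ is the diagonal of $\T_{/X}$.

As $X$ runs over any generating family, the $[x\mapsto y]$ form a basis of $I(p,q)$. Indeed, cover $R\subset X_1\times X_2$ by maps $(u_1,u_2):X\to R$. If $(gx_1,x_2)=(u_1y,u_2y)$, put $x=g^{-1}y$. Then $u_1x=x_1$, so $[x\mapsto y]$ contains $g$ and lies in the open subspace defined by $R$.

\block\label{diag}
\begin{stmt}{Lemma}
Let $\Delta_n:\T\to\T^n$ be the diagonal, $F$ an object of $\T^n$, and $S\subset\Delta_n^*F$. Then $S$ is covered by maps of the form $X\to X^n\xrightarrow{\Delta_n^*u}\Delta_n^*F$, where the first arrow is the diagonal and $u$ is a map $X^{\boxtimes n}\to F$.
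\end{stmt}

\begin{dem}
Cover $F$ by objects $X_1\boxtimes\dots\boxtimes X_n$. Let $X\subset X_1\times\dots\times X_n$ be the preimage of $S$, and define $u$ using the projections $X\to X_k$.
\end{dem}

\block\label{vD}
\begin{stmt}{Theorem}
A topos is locally separated if and only if its diagonal is locally compact.
\end{stmt}

\begin{dem}
If $\T_{/X}$ is separated, then the subspaces $[x\mapsto y]$ attached to $X$ are compact. So if $\T$ is locally separated, $I$ has a basis of compact open subspaces.

Conversely, let $I$ be locally compact. The diagonal of a slice of $\T$ is an open subspace of a pullback of $I$, so the hypothesis passes to slices. It is therefore enough to cover $1$ by objects with separated slice.

\emph{Step 1: a compact open subgroup.} Let $\K$ be the object of compact open subspaces of $I$. Let $S\subset\Delta^*\K$ consist of those $N$ for which $|N|$ is a subgroup of $I(\mathrm{id},\mathrm{id})$. Each subgroup axiom says that some open subspace of one of the compact locales $1$, $|N|$, $|N|\times|N|$ is the whole locale. By (P2), the definition of $S$ commutes with inverse images.

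Choose a surjection $p:\B\to\T$ with $\B$ Boolean \cite[A4.5.23]{El}, and work in $\B$. The group $I(p,p)$ is locally compact, and the subgroups $[x\mapsto x]$ form a neighbourhood basis of its unit. So one of them is way below $I(p,p)$. This subgroup is closed, because $p^*X$ is decidable, and hence it is compact. By lemma \ref{spread} it has the form $|N|$ with $N\in p^*\Delta^*\K$. Thus $p^*S$ is inhabited, and so is $S$.

\emph{Step 2: spreading it out.} By lemma \ref{diag}, $1$ is covered by objects $X$ carrying a relation $R$ with two properties. First, $\T_{/R}\to\T_{/X}\times\T_{/X}$ is proper. Second, $I_R(x,x)$ is a subgroup for the generic $x\in X$. In particular $R$ is reflexive.

\emph{Step 3: an equivalence relation.} In $(\T_{/X})^3$, with generic elements $x_1,x_2,x_3$, let $W$ be the truth value of
\[I_R(x_2,x_3)\circ I_R(x_1,x_2)\subset I_R(x_1,x_3)\quad\text{and}\quad I_R(x_1,x_2)^{-1}\subset I_R(x_2,x_1).\]
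The locales $I_R(x_k,x_l)$ are compact, so (P2) applies, and $\Delta_3^*W$ is true by step 2. Apply lemma \ref{diag} to $\T_{/X}$. It shows that $X$ is covered by maps $X'\to X$ such that $X'^{\boxtimes3}$ maps to $W$.

Let $R'$ be the pullback of $R$ to such an $X'$. Consider the two inclusions above at three elements of $X'$ lying over the same point of $\T$. Applied to the identity of that point, they show that $R'$ is transitive and symmetric.

\emph{Step 4: the quotient.} Put $Y=X'/R'$. Pull the diagonal of $\T_{/Y}$ back along the \'etale surjection $\T_{/X'}\times\T_{/X'}\to\T_{/Y}\times\T_{/Y}$. The result is $\T_{/R'}\to\T_{/X'}\times\T_{/X'}$, which is proper because it is a pullback of the morphism in step 2. So $\T_{/Y}$ is separated, and these objects $Y$ cover $1$.
\end{dem}

\block\label{expo} A morphism $\E\to\T$ is \emph{exponentiable} if $\E$ is exponentiable among $\T$-toposes. By the theorem of Johnstone and Joyal (\cite{JJ}, \cite[C4.4]{El}), which holds over any base with a natural number object, a topos $\E$ is exponentiable if and only if the colimit functor $\Ind(\E)\to\E$ has a left adjoint.

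Call $u:V\to U$ \emph{small} if, for every filtered diagram $(F_k)$ and every $s:U\to\colim F_k$, the map $su$ factors through some $F_k$. If the left adjoint exists, its value at $U$ is a diagram with colimit $U$ whose structure maps to $U$ are small. So every object of an exponentiable topos is covered by small maps. The image of a small map is way below $U$, so exponentiable toposes are locally compact.

\medskip
\begin{stmt}{Proposition}
A locally separated and locally compact topos $\T$ is exponentiable.
\end{stmt}

\begin{dem}
The objects at which the left adjoint is defined are closed under colimits. So it suffices to treat a weakly separating object $U$.

For $V\ll U$, let $\T_{\overline V}$ be the closed subtopos of $\T_{/U}$ lying over the closure of $V$. It is compact and separated, so $\Gamma(\T_{\overline V},-)$ preserves filtered colimits by (P4). If $V\ll V'\ll U$, then $V\subset\overline V\subset V'$. Hence, for a filtered colimit $F=\colim F_k$,
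\[\lim_{V\ll U}\colim_k F_k(V)=\lim_{V\ll U}\colim_k\Gamma(\T_{\overline V},F_k)=\lim_{V\ll U}\Gamma(\T_{\overline V},F)=F(U).\]
So the ind-object $(V)_{V\ll U}$ is the value of the left adjoint at $U$.
\end{dem}

\block\label{zerodim}
\begin{stmt}{Lemma}
Internally in $\T\times\T$, let $V$ be an open subspace of $I$ such that $V\to1$ is small in the topos of sheaves on $I$. Then $V$ is separated.
\end{stmt}

\begin{dem}
Let $p,q$ be the two projections and let $x\in p^*X$. The map $g\mapsto gx$ is a global section of the constant sheaf $q^*X$ on $I$. The set $q^*X$ is the filtered colimit of the finite cardinals mapping to it. By smallness, $V$ is a finite disjoint union of open subspaces $V_k$, on each of which $gx$ is a constant $y_k$.

Then $V\cap[x\mapsto y]$ is the union of those $V_k$ with $y_k=y$. So $V$ has a basis of complemented open subspaces. It is therefore regular, and hence separated.
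\end{dem}

\block\label{conj1} We can now prove the conjecture of \cite[3.12]{H}. The new implication is $2\Rightarrow1$.

\medskip
\begin{stmt}{Theorem}
For a geometric morphism $f$, the following are equivalent:
\begin{enumerate}
\item $f$ is absolutely separated.
\item $f$ is separated and $\Delta$-separated.
\item The diagonal of $f$ is tidy.
\end{enumerate}
\end{stmt}

\begin{dem}
We work internally in the target of $f$, and call its source $\T$. Then $1\Rightarrow2$ is (P5) and $2\Rightarrow3$ is (P4). For $3\Rightarrow2$, a tidy morphism is proper, and lemma \ref{zerodim} applies to $V=I$.

Assume $2$. Then $I$ is compact and separated, hence locally compact by (P3). By theorem \ref{vD}, the objects with separated slice generate $\T$. They are decidable by (P5).
\end{dem}

\block\label{conj2} The equivalence of $1$ and $3$ below is the conjecture of \cite[3.17]{H}.

\medskip
\begin{stmt}{Theorem}
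For a topos $\T$, the following are equivalent:
\begin{enumerate}
\item $\T$ is absolutely locally compact.
\item $\T$ and its diagonal are exponentiable.
\item $\T$, its diagonal and the diagonal of its diagonal are exponentiable.
\end{enumerate}
\end{stmt}

\begin{dem}
Assume $1$. Then $\T$ is exponentiable by proposition \ref{expo}. For $X$ separating, the subspaces $[x\mapsto y]$ are compact and separated, and together they form a basis of $I$. So $I$ is locally separated and locally compact, and proposition \ref{expo} applies to it inside $\T\times\T$.

The diagonal of $I$ is locally compact by theorem \ref{vD}. It is an inclusion, so all its open subspaces are separated, and proposition \ref{expo} applies once more. This proves $3$, which implies $2$.

Assume $2$. By \ref{expo}, both $\T$ and $I$ are locally compact. By \ref{expo} and lemma \ref{zerodim}, $I$ is covered by separated open subspaces. Let $\mathcal H\subset\Oo(I)$ be the object of such subspaces. The object of those $V\in\Delta^*\mathcal H$ for which $|V|$ contains the unit is then inhabited.

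By lemma \ref{diag}, $1$ is covered by objects $X$ with a reflexive relation $R$ such that $\T_{/R}\to\T_{/X}\times\T_{/X}$ is separated. Composing with the open inclusion $\T_{/X}\to\T_{/R}$ shows that $\T_{/X}$ is $\Delta$-separated.

By theorem \ref{vD}, $\T$ is generated by objects $Y$ which have separated slice and map to one of these $X$. By (P5), $\T_{/Y}$ is $\Delta$-separated. It is therefore absolutely separated by theorem \ref{conj1}.
\end{dem}

\block\label{fibre} We end this section with a description of the isotropy groups. Assume (AC), and let $\T$ be locally separated and locally compact. For $X$ weakly separating, $\Loc(X)$ is a locally compact Hausdorff space. Given a point $x$ of this space, let $\T_x$ be the closed subtopos of $\T_{/X}$ complementary to $X\setminus x$. Write $F_x$ for the restriction of an object $F$ to $\T_x$.

\medskip
\begin{stmt}{Proposition (AC)}
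$\T_x$ is the topos of continuous $G_x$-sets for a profinite group $G_x$. For every $F$ in $\T_{/X}$ one has $(F_x)^{G_x}=\colim_{V\ni x}F(V)$.
\end{stmt}

\begin{dem}
The topos $\T_x$ is separated and two-valued. It is generated by the $Y_x$ with $Y\to X$ weakly separating. The space $\Loc(Y_x)$ is closed in $\Loc(Y)$, so it is locally compact Hausdorff.

Let $V\ll Y_x$. By (P6) and two-valuedness, there is an integer $n$ such that, internally, $V$ lies in a set listed by $n$ elements. Every non-empty subobject is inhabited, so $V$ cannot contain $n+1$ disjoint non-empty open subsets. Thus $V$ is a finite discrete space.

It follows that $\T_x$ is generated by atoms, so it is Boolean, and these atoms are internally finite. The first claim now follows from Grothendieck's Galois theory.

For the second claim, let $C$ run over the compact neighbourhoods of $x$, and let $\T_C$ be the corresponding closed subtopos. The direct image of $F|_{\T_C}$ in $\T_{/X}$ is the pushout of $F\leftarrow F\times(X\setminus C)\to X\setminus C$. The direct image of $F_x$ is therefore the filtered colimit of these direct images. Apply (P4) to one fixed $\T_{C_0}$ to get $\Gamma(\T_x,F)=\colim_C\Gamma(\T_C,F)$, which is the required formula.
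\end{dem}

\medskip
In particular $\T$ has enough points, since every point of every such $\Loc(X)$ lifts to $\T_{/X}$.

\section{Tame sheaves of rings and their convolution algebras}\label{S4}

\block Let $A$ be a unital ring in a topos $\T$. For an abelian group $M$ and an object $Y$ we put $M[Y]=\bigoplus_{y\in Y}M$. For a map $Z\to X$, we write $A_X[Z]$ for the free $A$-module on $Z$ in $\T_{/X}$. Its augmentation $\varepsilon:A_X[Z]\to A$ takes the sum of the coefficients.

Suppose that $\Loc(X)$ is locally compact and regular. A section $s\in M(X)$ has \emph{support in} $U$ if $X=U\cup W$ for some $W$ with $s|_W=0$. The group $\Gamma_c(X;M)$ consists of the sections with support in some $U\ll X$. For an $A$-module $M$, it is a subgroup of $\Hom_A(A[X],M)$.

Let $(X_i)$ be a family of such objects. Following \cite[4.12]{H}, its \emph{convolution algebra} is the additive pseudo-category (that is, category without identities) given by
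\[\Cc_c(\T,A)(i,j)=\Gamma_c(X_i;A[X_j]),\]
with composition of linear maps. When the family has one member, this is a non-unital ring. Every $A$-module $M$ gives a right module $\Gamma_c(X_\bullet;M)$ over it.

A right module $N$ over an additive pseudo-category $\Cc$ is \emph{non-degenerate} if $N=N\Cc$. We say that $\Cc$ has \emph{local units} if, for finitely many arrows $f_k$ with a common source, there is an endomorphism $e$ with $f_ke=f_k$ for all $k$. A \emph{module category} is a category equivalent to the non-degenerate modules over a small $\Cc$ with local units.

\block\label{recog} The next lemma isolates the formal part of the proof of \cite[4.14]{H}.

\medskip
\begin{stmt}{Lemma}
Let $(P_i)$ be a family of $A$-modules and $S_i\subset\Hom_A(P_i,-)$ additive subfunctors. Put $\Cc(i,j)=S_i(P_j)$. Assume that:
\begin{itemize}
\item the $S_i$ are exact and preserve colimits;
\item they vanish simultaneously only on the zero module;
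\item each $s\in S_i(M)$ satisfies $se=s$ for some $e\in\Cc(i,i)$.
\end{itemize}
Then $\Cc$ has local units, and $S=(S_i)$ is an equivalence from $\Mod(\T,A)$ to the category of non-degenerate $\Cc$-modules.
\end{stmt}

\begin{dem}
To obtain local units, apply the last hypothesis to a map into a finite direct sum. The same hypothesis shows that $SM=\Hom(P_\bullet,M)\,\Cc$, which is the largest non-degenerate submodule of $\Hom(P_\bullet,M)$. Hence $S$ has the left adjoint $LN=N\otimes_\Cc P_\bullet$. Since $S$ preserves colimits, $SLN=N\otimes_\Cc\Cc$.

The multiplication $N\otimes_\Cc\Cc\to N$ is surjective. It is also injective, because $\sum n_k\otimes f_k=(\sum n_kf_k)\otimes e$ for a local unit $e$. Its inverse is the unit of the adjunction. So $S$ inverts the counit. The first two hypotheses make $S$ conservative, so the counit is invertible.
\end{dem}

\block\label{tame}
\begin{stmt}{Definition}
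An object $X$ is \emph{$A$-tame} if $\Loc(X)$ is locally compact and regular, and if for every epimorphism $Z\to X$ and every $U\ll X$ there is a section $c$ of $A_X[Z]$ over $X$ with $\varepsilon(c)=1$ on $U$. Such a $c$ is called a \emph{cut-off} for $U$. The ring $A$ is \emph{tame} if the $A$-tame weakly separating objects generate $\T$.
\end{stmt}

We will use two observations repeatedly.

\emph{Bump functions.} Let $X$ be $A$-tame and $U\ll V\subset X$. Choose $U\ll V'\ll V$, and choose $W$ disjoint from $U$ with $V'\cup W=X$. A cut-off for the covering $V'\sqcup W\to X$ is a pair $(a,b)$ of sections of $A$, with supports in $V'$ and $W$ respectively. So $a$ equals $1$ on $U$ and has compact support in $V$. We call such an $a$ a bump function.

The existence of bump functions for all $U\ll V$ is equivalent to $A$ being c-soft on $\Loc(X)$ \cite[2.5, 2.8]{H}. Multiplying by a bump function, we can always take cut-offs to be compactly supported.

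\emph{Patching.} Let $c_1,\dots,c_n$ be cut-offs for $U_1,\dots,U_n$, and put $a_k=\varepsilon(c_k)$. Then
\[c=\sum_k(1-a_1)\cdots(1-a_{k-1})\,c_k\quad\text{satisfies}\quad 1-\varepsilon(c)=\prod_k(1-a_k).\]
So $c$ is a cut-off for $\bigcup U_k$. The same formula patches bump functions.

\block\label{adm} In \cite[4.1]{H}, a separating object $X$ is called \emph{$A$-separating} under two conditions. The sheaf $A$ must be c-soft on $\Loc(X)$. Also, $\T_{/X}$ must be generated by objects which, over their support, are finite and decidable of a fixed cardinal invertible in $A$. The ring $A$ is \emph{admissible} if the $A$-separating objects generate.

\medskip
\begin{stmt}{Proposition}
Every $A$-separating object is $A$-tame. In particular, admissible rings are tame.
\end{stmt}

\begin{dem}
Let $Z\to X$ be an epimorphism and $U\ll X$. Cover $Z$ by objects $Z_j$ of invertible cardinal $n_j$ over their supports $V_j$. Then $U$ is covered by finitely many $U_j\ll V_j$. Let $a_j$ be a bump function for $U_j\ll V_j$. The section $n_j^{-1}a_j\sum_{z\in Z_j}[z]$, extended by zero and mapped to $A_X[Z]$, is a cut-off for $U_j$. Now patch.
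\end{dem}

\block\label{suff}
\begin{stmt}{Theorem}
Let $(\T,A)$ be any ringed topos, and let $(X_i)$ be a family of $A$-tame objects whose subobjects generate $\T$. Then $\Cc_c(\T,A)$ has local units, and $\Gamma_c(X_\bullet;-)$ is an equivalence from $\Mod(\T,A)$ to the category of non-degenerate $\Cc_c(\T,A)$-modules.
\end{stmt}

\begin{dem}
We check the hypotheses of lemma \ref{recog} with $P_i=A[X_i]$. Let $X$ be one of the $X_i$. The functor $\Gamma_c(X;-)$ is clearly left exact.

Let $f:M\to N$ be an epimorphism, and let $s\in\Gamma_c(X;N)$ have support in $U\ll X$. Put $Z=X\times_NM$. The projection $Z\to M$ extends to a linear map $t:A_X[Z]\to M|_X$, and $ft(c)=\varepsilon(c)s$ for every section $c$. If $c$ is a compactly supported cut-off for $U$, then $t(c)$ is a compactly supported lift of $s$. So $\Gamma_c(X;-)$ is exact.

Let $M=\colim M_k$ be a filtered colimit. By compactness of its support, an element of $\Gamma_c(X;M)$ lands in the image of some $M_k$. It then lifts to $\Gamma_c(X;M_k)$ by exactness. Again by compactness, an element of $\Gamma_c(X;M_k)$ that vanishes in $M$ already vanishes at some later stage. So $\Gamma_c(X;-)$ preserves filtered colimits, and hence all colimits.

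Suppose that $\Gamma_c(X_i;M)=0$ for all $i$. Let $s\in M(V)$ with $V\subset X_i$, and let $a$ be a bump function for $U\ll V$. Then $as$ extends by zero to an element of $\Gamma_c(X_i;M)$, so $s|_U=0$. Thus $M=0$.

Finally, let $s\in\Gamma_c(X;M)$ have support in $U\ll X$, and let $a$ be a bump function for $U$. The endomorphism $e:[x]\mapsto a(x)[x]$ is compactly supported, and $se=as=s$.
\end{dem}

\block\label{transpose} We turn to the involution. Let $p:\B\to\T$ be a morphism with $\B$ Boolean. A section $c:X\to M[Y]$ then has a matrix of coefficients $\hat c:p^*X\times p^*Y\to p^*M$. These matrices determine $c$, because $p$ can be chosen surjective. A \emph{transpose} of $c\in\Gamma_c(X;M[Y])$ is a section $c'\in\Gamma_c(Y;M[X])$ with $\hat c'(y,x)=\hat c(x,y)$ for every such $p$. It is unique if it exists.

We use the following result \cite[4.6]{H}. For a map between separating objects of an absolutely locally compact topos, summation along the fibres is well defined on compactly supported sections of any abelian group, and it preserves compactness of supports.

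\medskip
\begin{stmt}{Proposition}
Let $X,Y$ be separating objects of an absolutely locally compact topos, and let $c\in\Gamma_c(X;M[Y])$. Then $c$ has a transpose if $M$ is an $A$-module and $X$ is $A$-tame. Under (AC), $c$ has a transpose for every abelian group $M$.
\end{stmt}

\begin{dem}
Let $c$ have support in $U$, and choose $U\ll U'\ll X$. Cover $U'$ by finitely many separating objects $\pi_j:Z_j\to X$ on which $c$ is a finite sum,
\[c\pi_j=\sum_km_{jk}[y_{jk}],\qquad m_{jk}:Z_j\to M,\quad y_{jk}:Z_j\to Y.\]
Complete the $Z_j$ to a covering of $X$ by adding a subobject disjoint from $U$. A compactly supported cut-off for $U$ has components $\kappa_j\in\Gamma_c(X;A_X[Z_j])$, and $\sum\varepsilon(\kappa_j)=1$ on $U$.

By (P5), $Z_j$ is decidable over $X$, so $\kappa_j$ can be read as a function $Z_j\to A$. This function is compactly supported, because the section $\kappa_j$ lands in $A_X[V]$ for some $V\ll Z_j$. We now have
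\[c(x)=\sum_{j,k}\ \sum_{\pi_jz=x}\kappa_j(z)m_{jk}(z)[y_{jk}z].\]
Therefore
\[c'(y)=\sum_{j,k}\ \sum_{y_{jk}z=y}\kappa_j(z)m_{jk}(z)[\pi_jz]\]
is a transpose of $c$.

For the last claim we use Godement sheaves, as Crainic and Moerdijk do in \cite{CM}. By \ref{fibre} there is a surjection $p$ from a discrete space to $\T$. Put $A'=p_*\Z$, so that $A'(Z)$ is the ring of all integer-valued functions on the set $p^*Z$.

The object $X$ is $A'$-tame. Indeed, let $Z\to X$ be an epimorphism and $U\ll X$. There is a separating $Z'\to Z$, and some $V\ll Z'$ whose image in $X$ contains $U$. Choose one element of $p^*V$ above each element of $p^*U$, and let $\kappa\in\Gamma_c(Z';A')$ be the indicator function of the chosen elements. Then $\sum_{z\mapsto x}\kappa(z)[z]$ is a cut-off for $U$.

Now $M$ embeds in the $A'$-module $M'=p_*p^*M$, so $c$ has a transpose in $\Gamma_c(Y;M'[X])$. The matrix entries of this transpose lie in $p^*M$, so it lies in $\Gamma_c(Y;M[X])$.
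\end{dem}

\medskip
\begin{stmt}{Corollary}
In theorem \ref{suff}, suppose that the $X_i$ are separating and that $A$ has an involution. Then $\Cc_c(\T,A)$ has an involution given by $\widehat{f^*}(y,x)=\hat f(x,y)^*$.
\end{stmt}

Indeed, $\widehat{gf}(x,z)=\sum_y\hat f(x,y)\hat g(y,z)$, so $(gf)^*=f^*g^*$. Together with \ref{adm} and \ref{suff}, this recovers \cite[4.13, 4.14]{H} constructively.

\block\label{point} Tameness can be read off from the isotropy groups of \ref{fibre}.

\medskip
\begin{stmt}{Proposition (AC)}
Let $\T$ be locally separated and locally compact. A weakly separating object $X$ is $A$-tame if and only if both of the following hold:
\begin{itemize}
\item[(a)] $A$ is c-soft on $\Loc(X)$.
\item[(b)] For every point $x$ of $\Loc(X)$ and every open subgroup $H\subset G_x$, there is an $a\in(A_x)^H$ with $\sum_{g\in G_x/H}ga=1$.
\end{itemize}
\end{stmt}

\begin{dem}
Condition (b) says that $A_x[G_x/H]$ has a $G_x$-invariant element of augmentation $1$. Let $Z(x,H)\to X$ be the direct image of $G_x/H$ under the closed inclusion $\T_x\to\T_{/X}$. It is an epimorphism whose restriction to $\T_x$ is $G_x/H$. So tameness implies (b), and it implies (a) by \ref{tame}.

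Conversely, let $Z\to X$ be an epimorphism and let $x$ be a point. The $G_x$-set $Z_x$ contains an orbit, so by (b) the module $A_x[Z_x]$ has an invariant element of augmentation $1$. By proposition \ref{fibre}, it extends to a section of augmentation $1$ near $x$. Multiplying by a bump function gives a cut-off for a neighbourhood of $x$. Now patch.
\end{dem}

\block\label{main} We can now state the main result.

\medskip
\begin{stmt}{Theorem (AC)}
Let $\T$ be absolutely locally compact and let $A$ be any sheaf of rings. Let $(X_i)$ be any family of separating objects whose subobjects generate $\T$. The following are equivalent:
\begin{enumerate}
\item $\Gamma_c(X_\bullet;-)$ is an equivalence from $\Mod(\T,A)$ to the category of non-degenerate $\Cc_c(\T,A)$-modules.
\item Each $\Gamma_c(X_i;-)$ is exact on $\Mod(\T,A)$.
\item Each $X_i$ is $A$-tame.
\item Each $X_i$ satisfies conditions (a) and (b) of \ref{point}.
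\end{enumerate}
The same holds in any locally separated and locally compact topos, for a generating family of weakly separating objects which is closed under subobjects.
\end{stmt}

\begin{dem}
We already know $4\Rightarrow3\Rightarrow1$. A quotient of a non-degenerate module is non-degenerate, so epimorphisms of non-degenerate modules are surjective. This gives $1\Rightarrow2$.

Assume $2$. Let $X=X_i$ and let $x$ be a point of $\Loc(X)$. The point of $\T_x$ consists of a point $q$ of $\T$ and an element $\xi\in q^*X$. The group $G_x$ acts on $q$ and fixes $\xi$.

Put $Q=A[X]/A[X\setminus x]$. The canonical section $\delta:X\to Q$ vanishes on $X\setminus x$, so it is compactly supported. Let $Z\to X$ be any map whose image contains $x$. Then $A[Z]\to Q$ is an epimorphism, so $\delta$ lifts to some $c\in\Gamma_c(X;A[Z])$. Since $\xi\notin q^*(X\setminus x)$, the coefficient of $[\xi]$ is well defined on $q^*Q$. Hence, for every $\xi'\in q^*X$,
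\begin{equation}\label{coef}
\sum_{z\mapsto\xi}\hat c(\xi',z)=\begin{cases}1&\text{if }\xi'=\xi,\\0&\text{otherwise.}\end{cases}
\end{equation}

\emph{Condition (b).} Take $Z=Z(x,H)$ as in \ref{point}. Then $\sum_{z\mapsto\xi}\hat c(\xi,z)[z]$ is a $G_x$-invariant element of $A_x[G_x/H]$. Its augmentation is $1$ by \eqref{coef}.

\emph{Condition (a).} By patching, it suffices to find, for each open $V\ni x$, a section $a\in\Gamma_c(V;A)$ equal to $1$ near $x$.

In the absolutely locally compact case, take $Z=V$. By proposition \ref{transpose}, $c$ has a transpose $c'\in\Gamma_c(V;A[X])$. Let $a\in\Gamma_c(V;A)$ be the sum of the coefficients of $c'$. By \eqref{coef},
\[a(\xi)=\sum_{\xi'}\hat c(\xi',\xi)=1.\]
So the subobject on which $a=1$ contains $x$.

In the second case, embed $A$ in an injective module $J$. Sections of $J$ extend from subobjects, so there is a $b\in\Gamma_c(V;J)$ equal to $1$ near $x$. Its image in $J/A$ belongs to $\Gamma_c(V\setminus x;J/A)$. The object $V\setminus x$ is in the family, so this image lifts to some $b'\in\Gamma_c(V\setminus x;J)$. Extend $b'$ by zero and take $a=b-b'$.
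\end{dem}

\block\label{roos} It remains to see whether another algebra could succeed where $\Cc_c(\T,A)$ fails. An object is \emph{finitely generated} if it is not a directed union of proper subobjects. The following criterion is a variant of Roos' theorem \cite{R65}, proved by the method of projective effacements (see \cite{R06}). We claim no novelty for it.

\medskip
\begin{stmt}{Proposition (AC)}
For any ringed topos, $\Mod(\T,A)$ is a module category if and only if its products are exact and its finitely generated objects generate it.
\end{stmt}

\begin{dem}
In a module category, each element $n$ lies in the finitely generated submodule $n\Cc$. Products are given by $(\prod N_k)\Cc$, and this construction preserves surjections.

Conversely, let $F$ be finitely generated. Up to isomorphism, the epimorphisms onto $F$ from finitely generated objects form a set. Since products are exact, their fibre product maps onto $F$. Hence so does some finitely generated subobject $F'$ of that fibre product. The map $F'\to F$ factors through every epimorphism onto $F$.

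Iterating from $F_0=F$ gives a tower of such epimorphisms $p_n:F_{n+1}\to F_n$. Let $P$ be its limit, with projections $\pi_n$. Choose $s_n:F_{n+1}\to F_{n+2}$ with $p_np_{n+1}s_n=p_n$. The maps $p_ms_{m-1}\cdots s_n$, for $m\geq n$, are compatible. They define $\sigma_n:F_{n+1}\to P$ with $\pi_n\sigma_n=p_n$.

In particular $\pi_n$ is an epimorphism, so $S=\colim_n\Hom(F_n,-)$ is a subfunctor of $\Hom(P,-)$. It is exact by the choice of the $p_n$. It preserves direct sums because the $F_n$ are finitely generated. The element $e=\sigma_n\pi_{n+1}$ of $S(P)$ satisfies $\pi_ne=\pi_n$. Now let $F$ run over a generating set and apply lemma \ref{recog}.
\end{dem}

\block\label{modcat} We say that $A$ is \emph{nowhere zero} if $0\neq1$ holds internally.

\medskip
\begin{stmt}{Theorem (AC)}
Let $\T$ be a topos with locally compact diagonal, and let $A$ be a nowhere zero sheaf of rings. The following are equivalent:
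\begin{enumerate}
\item $A$ is tame.
\item $\Mod(\T_{/X},A)$ is a module category for every $X$.
\item $\T$ is locally compact, and products are exact in $\Mod(\T_{/X},A)$ for every $X$.
\end{enumerate}
If $\T$ is quasi-decidable, it is enough to require $2$ or $3$ for $X=1$.
\end{stmt}

\begin{dem}
By theorem \ref{vD}, $\T$ is locally separated. Tameness passes to slices, so $1\Rightarrow2$ follows from theorem \ref{suff}.

Assume $2$. Products are exact by proposition \ref{roos}. For any object $V$, the module $A[V]$ is the directed union of its finitely generated submodules $F$. So $V$ is the union of the subobjects $V_F=\{v\mid[v]\in F\}$.

If $V=\bigcup W_k$ is a directed union, then $F\subset A[W_k]$ for some $k$. Since $A$ is nowhere zero, this gives $V_F\subset W_k$. Thus $V_F\ll V$, and $\T$ is locally compact. This last argument used only the case $X=1$.

Assume $3$, and let $X$ be weakly separating. Choose a set of epimorphisms $Z_k\to X$ such that every epimorphism onto $X$ is refined by one of them. The map $\prod A_X[Z_k]\to\prod A$ is an epimorphism, so the section $(1)_k$ lifts locally. Hence $X$ is covered by weakly separating objects $f:Y\to X$ with the following property.
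\begin{itemize}
\item[$(*)$] For every epimorphism $Z\to X$, the module $A_X[Z]$ has a section of augmentation $1$ over $Y$.
\end{itemize}

If $\T$ is quasi-decidable, then $X$ is decidable by (P5), and exactness of products in $\Mod(\T,A)$ is enough for this. Indeed, the same argument applied to the maps $A[Z_k]\to A[X]$ gives lifts $Y\to A[Z]$ of $y\mapsto[f(y)]$. Decidability allows us to keep only the terms lying over $f(y)$.

We show that every $Y$ satisfying $(*)$ is $A$-tame, using proposition \ref{point}. Let $y$ be a point of $\Loc(Y)$ and put $x=f(y)$. The fibre of $\Loc(Y)$ over $x$ is the discrete set of orbits of $Y_x$. So $G_y$ can be identified with an open subgroup of $G_x$.

\emph{Condition (b).} Let $H\subset G_y$ be open, and choose $N\subset H$ open and normal in $G_x$. Applying $(*)$ to $Z(x,N)$ gives a $G_y$-invariant element of $A_x[G_x/N]$ of augmentation $1$. As a $G_y$-set, $G_x/N$ is a sum of copies of $G_y/N$, so it maps to $G_y/H$. Push the element forward along this map.

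\emph{Condition (a).} Let $V\ni y$ be open. Choose an open $V'\ll V$ containing $y$ whose closure meets the fibre over $x$ only in $y$. The boundary $\partial V'$ is compact, so $W=X\setminus f(\partial V')$ is an open neighbourhood of $x$.

Apply $(*)$ to the covering $W\sqcup(X\setminus x)\to X$. We obtain $a,b\in A(Y)$ with $a+b=1$, where $a$ has support in $f^{-1}W$ and $b$ vanishes near $y$. So $a$ vanishes near $\partial V'$ and equals $1$ near $y$. The extension by zero of $a|_{V'}$ is then a bump function at $y$ with compact support in $V$.

As $X$ varies, these objects $Y$ generate $\T$. So $A$ is tame.
\end{dem}

\section{Examples}\label{S5}

We assume (AC) throughout this section.

\block\label{const} Let $\T$ be locally separated and locally compact, and let $A$ be an algebra over the continuous real numbers. Then every weakly separating object is $A$-tame. Condition (a) is Urysohn's lemma, and for (b) one takes $a=1/[G_x:H]$. So every such topos has a real convolution algebra which describes its sheaves of modules.

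Now let $A=k$ be a non-zero constant ring. Condition (a) says that $\Loc(X)$ is totally disconnected, since the locus where a bump function equals $1$ is compact and open. Condition (b) says that the indices of all open subgroups of the groups $G_x$ are invertible in $k$. By theorem \ref{main}, these restrictions cannot be weakened.

\block Tame rings need not be admissible. Let $\T$ be the topos of continuous $G$-sets for $G=\mathrm{Gal}(\overline{\mathbb F}_\ell/\mathbb F_\ell)$, and let $A=\overline{\mathbb F}_\ell$ with the Galois action. The trace of a finite separable extension is surjective, so every orbit is $A$-tame.

On the other hand, each open subgroup $H$ has a quotient $\Z/\ell$. A finite $H$-set mapping to this quotient has cardinal divisible by $\ell$. So no non-empty object is $A$-separating.

\block\label{nonabs} Our theorems also cover new toposes. For a profinite group $G$, let $\T(G)$ be the topos of sheaves on $[0,1]$ with a continuous $G$-action which is trivial over $(0,1]$. It is a hyperconnected quotient of $[0,1]\times BG$, so it is separated.

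For an open subgroup $H$, let $X_H$ be the object with stalk $G/H$ at $0$ and a single point elsewhere. The subobjects of the $X_H$ generate $\T(G)$. Moreover $\T(G)_{/X_H}\simeq\T(H)$ and $\Loc(X_H)=[0,1]$. So $\T(G)$ is locally separated and locally compact, and theorem \ref{suff} applies with real coefficients.

If $G$ is infinite, $\T(G)$ is not absolutely locally compact. Otherwise the slice over some $X_H|_{[0,t)}$ would be $\Delta$-separated. By (P5), $X_{H'}$ would then be decidable over $X_H$ near $0$ for every open $H'\subset H$. This is false as soon as $H'\neq H$.

Transposes also fail to exist here. The global section $\sum_{g\in G/H}[g]$ of $\R[X_H]$ has coefficient $1$ over $0$ and coefficient $[G:H]$ elsewhere. For $H\neq G$, its transpose would be a discontinuous function on $[0,1]$.

\block\label{line} Finally, we show that the slices in theorem \ref{modcat} are needed in general. Consider two \'etale groupoids on $\R$. In both, an arrow $y\to g(y)$ is represented by an increasing homeomorphism $g$ of $\R$.
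\begin{itemize}
\item In $\mathcal G_1$, two homeomorphisms define the same arrow if they agree near $y$.
\item In $\mathcal G_2$, they define the same arrow if they agree on some ray $(-\infty,y+\eta)$ with $\eta>0$.
\end{itemize}
The toposes $\T_1$ and $\T_2$ of equivariant sheaves are absolutely locally compact \cite[5.3]{H}. Each has an object $X$ with $\T_{/X}=\R$. By \ref{const}, the ring $\Z$ is tame in neither.

\medskip
\begin{stmt}{Proposition}
Products of abelian sheaves are exact in both $\T_1$ and $\T_2$. The category $\Mod(\T_1,\Z)$ is a module category, but $\Mod(\T_2,\Z)$ is not.
\end{stmt}

\begin{dem}
We extend sections by reparametrising them, a device familiar from the study of Haefliger's groupoids \cite{Se}.

Let $M\to N$ be an epimorphism with kernel $K$, and let $s$ be a section of $N$ on an open interval. Suppose that $t$ and $t'$ lift $s$ near $[a,m]$ and near $[m,m']$ respectively. Then $k=t-t'$ is a section of $K$ on some interval $(m-\eta,m+\eta)$. Choose $g$ equal to the identity on $(-\infty,m+\eta/2)$ and with $g(m')<m+\eta$. Then $g^*k$ is defined near $[m,m']$ and equals $k$ near $m$. So $t$ and $t'+g^*k$ glue to a lift of $s$ near $[a,m']$.

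By subdivision, $s$ lifts on every relatively compact subinterval, whatever the epimorphism $M\to N$ may be. It follows that a product of epimorphisms is an epimorphism.

Now let $M$ be an abelian sheaf in $\T_1$. By reparametrisation, any germ of $M$ at $0$ extends to a section $s$ on $(-2,2)$. Let $g(y)=y-1$, and let $h$ be a homeomorphism equal to $g$ near $0$ and to the identity near $1$. The section
\[s-h^*s+g^*s\]
is defined near $[0,1]$. It equals $s$ near $0$ and $g^*s$ near $1$, so it extends to a $g$-invariant section on $\R$. By compactness of $[0,1]$, the subobject that this section generates is finitely generated. Up to translation, every germ therefore lies in a finitely generated subobject, and proposition \ref{roos} applies.

In $\T_2$, suppose that $F\subset\Z[X]$ is non-zero and finitely generated. Let $X_r\subset X$ correspond to $(-\infty,r)$. The set of those $r$ with $F\subset\Z[X_r]$ is non-empty, open, upward closed and bounded below. So it has the form $(r_0,\infty)$.

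Since $F\not\subset\Z[X_{r_0}]$, there is a section $\sum n_k[g_k]$ of $F$ near some $y$, with distinct arrows $g_k$ at $y$, non-zero coefficients $n_k$, and $g_1(y)\geq r_0$. For $y'$ slightly larger than $y$, the arrows $g_k$ remain distinct, by the definition of $\mathcal G_2$. Hence $F\not\subset\Z[X_r]$ for $r=g_1(y')>r_0$, which is a contradiction.

So $\Z[X]$ has no non-zero finitely generated subobject. By proposition \ref{roos}, $\Mod(\T_2,\Z)$ is not a module category.
\end{dem}

\end{document}
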